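\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\gtop}{g_4^{\mathrm{top}}}

\begin{document}
\title{Chords and the genus defect of positive braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liechti's theorem that the gap between the Seifert genus and the topological $4$-genus of a prime positive braid knot grows at least linearly with the positive braid index $b$. The proof improves the lower bound from $\lfloor b/16\rfloor$ to $\lfloor b/9\rfloor$.
\end{abstract}
\maketitle

\section{Introduction}

A positive braid knot often bounds a locally flat surface in the $4$-ball whose genus no smooth surface can match.

Write $g$ for the Seifert genus of a link, and $\gtop$ for the least genus of a connected, oriented, locally flat surface that it bounds in the $4$-ball. By work of Kronheimer and Mrowka~\cite{KM} and of Rudolph~\cite{Ru}, the smooth $4$-genus of a positive braid knot is $g$. On the other hand, Baader, Feller, Lewark and Liechti showed that $\gtop$ is less than three quarters of $g$ for large torus knots~\cite{BFLL}, and Liechti showed that $T(2,n)$, $T(3,4)$ and $T(3,5)$ are the only prime positive braid knots with $\gtop=g$~\cite{L1}.

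\subsection{The genus defect}
The difference $g-\gtop$ is known as the \emph{genus defect}. The \emph{positive braid index} of a positive braid knot is the least number of strands of a positive braid that closes up to it. Liechti proved that a prime positive braid knot of positive braid index $b$ has genus defect at least $\lfloor b/16\rfloor$~\cite[Theorem~1]{L2}. Our purpose is to give a simpler proof, which also yields a better constant.

\begin{thm}\label{main}
Every prime positive braid knot $K$ of positive braid index $b$ satisfies
$$g(K)-\gtop(K)\ge\left\lfloor\frac{b}{9}\right\rfloor.$$
\end{thm}

The proof in~\cite{L2} searches the linking pattern of the braid for one of three trees, which correspond to surfaces $\widetilde T$, $\widetilde E$ and $\widetilde X$. The search is a long case distinction, carried out on brick diagrams after a normalisation by braid moves. We write the braid word around a circle and consider all chords joining two occurrences of the same generator, not only the consecutive ones that bound bricks. It then suffices to look for a single configuration, which we call a \emph{fork}. A $2\times2$ table shows that a generator without a fork is very constrained, and it follows that one of any two adjacent generators has a fork, away from the margins of the braid.

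The only substantial results we quote for Theorem~\ref{main} are Stallings' fibration theorem~\cite{St} and a consequence of Freedman's disc theorem~\cite{Free, BFLL}. Both are also used in~\cite{L2}. We need neither the visual primeness of positive braids~\cite{Cro} nor the reconstruction of a link from its linking graph~\cite{BLL}.

\begin{remark}
Several ideas below are Liechti's. The plan of finding one unit of defect in each block of consecutive generators comes from~\cite{L2}. So do the ideas of prolonging the arms of a tree sideways and of excluding a configuration by a strand that closes up too early. Lemma~\ref{minimal}(ii) is his criterion for non-minimality, for which we give an algebraic proof. The pair of homology classes in Lemma~\ref{forklemma} is essentially the one he found for $\widetilde T$ in~\cite{L1}. What is new is the reduction to forks and the argument that finds them, namely Lemmas~\ref{square} and~\ref{onecolumn} and Proposition~\ref{key}.
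\end{remark}

\subsection{Surface minors}
Following Baader and Dehornoy~\cite{BaDe}, we call a surface in the $3$-sphere a \emph{minor} of another one if it is isotopic to an incompressible subsurface of the latter. Liechti derived the following statement from his bound~\cite[Theorem~2]{L2}. We include his deduction, adapted to our setting.

\begin{thm}\label{minors}
For each integer $c\ge0$ there is a finite list of surfaces such that a prime positive braid knot has genus defect at most $c$ if and only if no surface of the list is a minor of its canonical Seifert surface.
\end{thm}

\noindent
\textbf{Organisation.}
Section~\ref{background} describes the Seifert form in terms of chords and records what minimality of a braid implies. Section~\ref{forks} shows that a fork produces genus defect, and Section~\ref{noforks} examines a generator without a fork. Theorems~\ref{main} and~\ref{minors} are proved in Sections~\ref{linear} and~\ref{minorsection}.

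\section{Positive braids and chords}\label{background}

Let $\beta$ be a positive word in the generators $\sigma_1,\dots,\sigma_{b-1}$ of the braid group on $b$ strands, in which every generator occurs. We place the letters of $\beta$, in order, on an oriented circle, and denote the open arc from a point $p$ to a point $p'$ by $(p,p')$. The \emph{column} $C_i$ is the set of points carrying the letter $\sigma_i$.

A \emph{chord in $C_i$} is a pair of distinct points of $C_i$. It cuts the circle into two arcs, and \emph{separates} points that lie in different arcs. Two chords in different columns \emph{cross} if one separates the endpoints of the other. A chord in $C_i$ is \emph{left-linked} if it crosses a chord in $C_{i-1}$, that is, if both of its arcs meet $C_{i-1}$. It is \emph{right-linked} if it crosses a chord in $C_{i+1}$, and \emph{doubly linked} if both hold. Arguments ``by symmetry'' exchange left and right.

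\subsection{The Seifert form}
The \emph{canonical Seifert surface} $\Sigma(\beta)$ of the closure of $\beta$ consists of horizontal discs $D_1,\dots,D_b$, stacked in this order, and one half-twisted band between $D_i$ and $D_{i+1}$ for each point of $C_i$. It is a fibre surface by Stallings' theorem~\cite{St}. Hence it has minimal genus, and up to isotopy it depends only on the closure.

A chord $\{c,d\}$ in $C_i$ defines a closed curve on $\Sigma(\beta)$ that runs up the band $c$, down the band $d$, and straight across $D_i$ and $D_{i+1}$. Its homology class $[c,d]$ satisfies $[c,d]-[c,d']=[d',d]$. We use the same symbol for a chord and for its class, which is defined up to sign. Let $H_i\subset H_1(\Sigma(\beta);\mathbb Z)$ be the subgroup generated by the chords in $C_i$.

With a suitable choice of overall sign, the Seifert form $\theta$ has the following standard properties, for all chords $\alpha$ and $\alpha'$.
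\begin{enumerate}
\item[(S1)] $\theta(\alpha,\alpha)=1$.
\item[(S2)] If the columns of $\alpha$ and $\alpha'$ are at least two apart, then $\theta(\alpha,\alpha')=0$.
\item[(S3)] If their columns are adjacent, then one of $\theta(\alpha,\alpha')$ and $\theta(\alpha',\alpha)$ is zero. The other is $\pm1$ if the chords cross, and zero otherwise.
\end{enumerate}
Indeed, the curve of a chord is the core of a positive Hopf band, which gives (S1). In (S2), a horizontal plane separates the two curves. In (S3), the same is true once the upper curve is pushed off the surface in the normal direction that points upwards along the discs. Moreover, $\theta(\alpha,\alpha')-\theta(\alpha',\alpha)$ is the intersection number up to sign, and the two curves meet only in their common disc, where they are straight segments.

A subgroup $V$ of the first homology of a Seifert surface is \emph{Alexander-trivial} if a matrix $M$ of the Seifert form on $V$ has $\det(tM-M^\top)$ equal to a unit of $\mathbb Z[t^{\pm1}]$. We use Freedman's disc theorem in the following form.

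\begin{prop}[{\cite[Proposition~3]{BFLL}}]\label{freedman}
If a connected Seifert surface $\Sigma$ of a link $L$ has an Alexander-trivial subgroup of rank $2r$, then $\gtop(L)\le g(\Sigma)-r$.
\end{prop}

\subsection{Braids with the least number of strands}
From now on, the closure of $\beta$ is a prime knot $K$ of positive braid index $b$. For $1\le j\le b-2$, divide the cyclically ordered set $C_j\cup C_{j+1}$ into maximal runs of points from the same column. We call these runs \emph{syllables} and list them in cyclic order as
$$X_1,Y_1,\dots,X_m,Y_m,\qquad X_k\subset C_j,\quad Y_k\subset C_{j+1}.$$

\begin{lem}\label{minimal}
Let $1\le j\le b-2$.
\begin{enumerate}
\item[(i)] We have $m\ge2$. That is, some chord in $C_j$ crosses a chord in $C_{j+1}$.
\item[(ii)] If $m=2$, it is impossible that some $X_k$ and some $Y_l$ are both single points.
\end{enumerate}
\end{lem}

\begin{proof}
Call the letters $\sigma_1,\dots,\sigma_j$ \emph{low} and the others \emph{high}. A low letter commutes with a high letter unless they are $\sigma_j$ and $\sigma_{j+1}$. So, up to conjugation,
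$$\beta=L_1R_1\cdots L_mR_m,$$
where $L_k$ is a positive low word whose letters $\sigma_j$ form $X_k$, and $R_k$ is a positive high word whose letters $\sigma_{j+1}$ form $Y_k$.

(i) If $m=1$, then $K$ is the connected sum of the closures of $L_1$ and $R_1$, taken on $j+1$ and $b-j$ strands. Being prime, $K$ equals one of them. This contradicts the minimality of $b$.

(ii) Suppose otherwise. Reading $\beta$ backwards only reverses the orientation of $K$, so we may assume that $Y_1$ and $X_2$ are single points. Then
$$R_1=R'\sigma_{j+1}R'',\qquad L_2=L'\sigma_jL'',$$
where $R',R''$ commute with all low letters and $L',L''$ commute with all high letters. Hence $\beta$ is conjugate to $L\sigma_{j+1}\sigma_jR$, where $L=L''L_1L'$ is low and $R=R''R_2R'$ is high.

Put $\gamma=\sigma_{b-1}\sigma_{b-2}\cdots\sigma_{j+2}$, which may be empty, and $\delta=\gamma\sigma_{j+1}\sigma_j$. For a high word $W$, let $\overline W$ be the word obtained by lowering all indices by one. The braid relations give $\delta W=\overline W\delta$, and we have $\delta=\sigma_{b-1}\overline\gamma\sigma_j$. Since $\gamma$ commutes with $L$,
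$$\gamma\,(L\sigma_{j+1}\sigma_jR)\,\gamma^{-1}=L\,\delta\,R\,\gamma^{-1}=L\,\overline R\;\overline\gamma^{\,-1}\sigma_{b-1}\overline\gamma\,\sigma_j.$$
The last word contains $\sigma_{b-1}$ exactly once. A Markov move deletes this letter and leaves the positive braid $L\overline R\sigma_j$ on $b-1$ strands, again a contradiction.
\end{proof}

\section{Forks and Alexander-trivial subgroups}\label{forks}

We begin with an observation about the corners of a square.

\begin{lem}\label{square}
Let $\lambda$ be a right-linked chord in $C_{i-1}$ and $\rho$ a left-linked chord in $C_{i+1}$. Then some chord in $C_i$ crosses both $\lambda$ and $\rho$.
\end{lem}

\begin{proof}
Label the two arcs of $\lambda$ by $0$ and $1$, and do the same for $\rho$. This defines a map $C_i\to\{0,1\}^2$. Neither coordinate is constant, so the image does not lie in one side of the square. It therefore contains two opposite corners, and we join two points that map to them.
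\end{proof}

Together with Lemma~\ref{minimal}(i), this has two consequences. First, every column $C_i$ with $2\le i\le b-2$ contains a doubly linked chord. Second, a right-linked chord in $C_{i-1}$ crosses a right-linked chord in $C_i$, as long as $i\le b-2$. By induction, every right-linked chord is the first term of a \emph{chain}: a sequence of chords, one in each column from its own to $C_{b-1}$, in which consecutive terms cross. By symmetry, every left-linked chord starts a chain that runs to $C_1$.

A \emph{fork at $C_j$} consists of three distinct points $c,d,d'\in C_j$, a left-linked chord $\lambda$ in $C_{j-1}$ and a right-linked chord $\rho$ in $C_{j+1}$, such that each of $\lambda$ and $\rho$ separates $c$ from both $d$ and $d'$.

\begin{lem}\label{forklemma}
Let $4\le j\le b-5$. If there is a fork at $C_j$ or at $C_{j+1}$, then $H_{j-3}+\dots+H_{j+4}$ contains an Alexander-trivial subgroup of rank two.
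\end{lem}

\begin{proof}
By symmetry, we may assume the fork is at $C_j$. Prolong $\lambda$ and $\rho$ to chains, and keep the terms
$$\lambda=\lambda_1,\lambda_2,\lambda_3\quad\text{and}\quad\rho=\rho_1,\rho_2,\rho_3,\rho_4,$$
where $\lambda_k$ lies in $C_{j-k}$ and $\rho_k$ in $C_{j+k}$. Write $q(u)=\theta(u,u)$ and $\langle u,u'\rangle=\theta(u,u')+\theta(u',u)$.

Let $\alpha=[c,d]$ and $\alpha'=[c,d']$. By (S1), $q(\alpha)=q(\alpha')=q(\alpha-\alpha')=1$, and so $q(\alpha+\alpha')=3$. The chords $\lambda_1$ and $\rho_1$ cross $\{c,d\}$ but not $\{d,d'\}$. By (S3), we can therefore orient them so that
$$\langle\lambda_1,\alpha\rangle=\langle\lambda_1,\alpha'\rangle=\langle\rho_1,\alpha\rangle=\langle\rho_1,\alpha'\rangle=-1.$$
Orient the remaining chords so that $\langle\lambda_k,\lambda_{k+1}\rangle=\langle\rho_k,\rho_{k+1}\rangle=-1$, and set
$$v=2(\alpha+\alpha')+(3\lambda_1+2\lambda_2+\lambda_3)+(3\rho_1+2\rho_2+\rho_3),\qquad w=\rho_4.$$
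On the first summand of $v$, the form $q$ takes the value $12$. On each of the other two it takes the value $9+4+1-6-2=6$. By (S2), each of these two pairs to $-12$ with the first summand, and they pair to zero with each other. Thus
$$q(v)=12+6+6-12-12=0.$$
Also by (S2), $\theta(v,w)=\theta(\rho_3,\rho_4)$ and $\theta(w,v)=\theta(\rho_4,\rho_3)$. By (S3), the matrix of $\theta$ on $v,w$ is, up to transposition,
$$M=\begin{pmatrix}0&-1\\0&1\end{pmatrix},$$
and $\det(tM-M^\top)=t$. In particular, $v$ and $w$ are linearly independent.
\end{proof}

\section{Columns without a fork}\label{noforks}

We say that a chord in $C_{j\pm1}$ \emph{isolates} a point of $C_j$ if it separates that point from all other points of $C_j$.

The assumption that $K$ is a knot enters as follows: for $b>1$, no strand returns to its starting position after one turn around the circle. When following a strand, recall that a strand in position $i$ is moved only by $\sigma_{i-1}$ and $\sigma_i$.

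\begin{lem}\label{onecolumn}
Let $3\le j\le b-3$, and suppose there is no fork at $C_j$. Let $\lambda$ and $\rho$ be doubly linked chords in $C_{j-1}$ and $C_{j+1}$, respectively. Then there are two distinct points of $C_j$, one isolated by $\lambda$ and the other by $\rho$.
\end{lem}

\begin{proof}
Count the points of $C_j$ in a $2\times2$ table whose rows are the arcs of $\lambda$ and whose columns are the arcs of $\rho$. As there is no fork, a diagonal with two nonzero entries has both entries equal to $1$. By Lemma~\ref{square}, there is such a diagonal. Up to relabelling the arcs, the table is therefore
$$\begin{pmatrix}1&0\\ \ast&1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$
In the first case, $\lambda$ isolates the upper left point and $\rho$ isolates the lower right point, as required.

It remains to exclude the second case. Here, $C_j$ consists of four points $c_1,c_2,c_3,c_4$ in cyclic order, numbered so that the endpoints of $\lambda$ lie in $(c_1,c_2)$ and $(c_3,c_4)$, and those of $\rho$ lie in $(c_2,c_3)$ and $(c_4,c_1)$.

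Suppose that $(c_2,c_3)$ contains a point $p\in C_{j-1}$. Some chord in $C_{j-2}$ separates the two endpoints of $\lambda$, so it separates $p$ from one of them. Joining $p$ to this endpoint gives a left-linked chord that isolates $c_2$ or $c_3$. Since $\rho$ separates $c_1,c_2$ from $c_3,c_4$, this chord forms a fork with $\rho$, contrary to our assumption.

Hence $\sigma_{j-1}$ does not occur in $(c_2,c_3)$, and for the same reason it does not occur in $(c_4,c_1)$. By symmetry, $\sigma_{j+1}$ occurs in neither $(c_1,c_2)$ nor $(c_3,c_4)$. So one strand has the positions $j+1,\,j,\,j+1,\,j$ along the four successive arcs $(c_1,c_2),\dots,(c_4,c_1)$ and closes up after one turn, which is impossible.
\end{proof}

\section{The linear lower bound}\label{linear}

Theorem~\ref{main} now rests on the following statement about two adjacent columns.

\begin{prop}\label{key}
For $3\le j\le b-4$, there is a fork at $C_j$ or at $C_{j+1}$.
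\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r=\lfloor b/9\rfloor$. For $1\le k\le r$, Proposition~\ref{key} and Lemma~\ref{forklemma}, applied with $j=9k-5$, give an Alexander-trivial subgroup of rank two
$$V_k\subset H_{9k-8}+\dots+H_{9k-1}.$$
By (S2), $\theta(V_k,V_l)=0$ for $k\ne l$. The matrix of $\theta$ on the union of bases of the $V_k$ is thus block diagonal, and $V_1+\dots+V_r$ is Alexander-trivial of rank $2r$. Since $\Sigma(\beta)$ has genus $g(K)$, Proposition~\ref{freedman} yields $\gtop(K)\le g(K)-r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that neither column has a fork. Fix doubly linked chords $\lambda$ in $C_{j-1}$ and $\rho$ in $C_{j+2}$, and let $X_1,Y_1,\dots,X_m,Y_m$ be the syllables of $C_j\cup C_{j+1}$.

If $m=2$, a doubly linked chord in $C_{j+1}$ separates $X_1$ from $X_2$. It isolates a point of $C_j$ by Lemma~\ref{onecolumn}, so $X_1$ or $X_2$ is a single point. By symmetry, so is $Y_1$ or $Y_2$. This contradicts Lemma~\ref{minimal}(ii).

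Hence $m\ge3$. Both columns then have at least three points, so a chord isolates at most one point of either. By Lemma~\ref{onecolumn}, $\lambda$ isolates a point $x\in C_j$, $\rho$ isolates a point $y\in C_{j+1}$, and:
\begin{itemize}
\item[$(\ast)$] every doubly linked chord in $C_j$ isolates a point of $C_{j+1}$ other than $y$, and every doubly linked chord in $C_{j+1}$ isolates a point of $C_j$ other than $x$.
\end{itemize}

Number the syllables so that $x\in X_1$. For $2\le k\le m$, a chord from $x$ to a point of $X_k$ crosses $\lambda$ and separates $Y_1\cup\dots\cup Y_{k-1}$ from $Y_k\cup\dots\cup Y_m$. It is thus doubly linked, and by $(\ast)$ one of these two sets is a single point other than $y$. Taking $k=3$ shows that $m=3$ and that $Y_3$ is a single point $y_3\ne y$. Taking $k=2$ shows that $Y_1$ is a single point $y_1\ne y$. Therefore $y\in Y_2$. By symmetry, the two syllables next to $Y_2$ are single points $x_2$ and $x_3$, and the cyclic order reads
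$$X_1,\ y_1,\ x_2,\ Y_2,\ x_3,\ y_3,\qquad x\in X_1,\quad y\in Y_2.$$

The chord $\{x_2,x_3\}$ separates $Y_2$ from $y_1,y_3$. So it is right-linked and isolates no point of $C_{j+1}$ other than possibly $y$. By $(\ast)$, it is not left-linked. The arc $(x_3,x_2)$ contains an endpoint of $\lambda$, because $\lambda$ separates $x$ from $x_2$. Consequently, $\sigma_{j-1}$ does not occur in $(x_2,x_3)$. By symmetry, $\sigma_{j+2}$ does not occur in $(y_3,y_1)$.

It follows that one strand has the positions $j,\,j+1,\,j+2,\,j+1$ along the successive arcs $(x_2,x_3)$, $(x_3,y_3)$, $(y_3,y_1)$, $(y_1,x_2)$. It closes up after one turn, which is impossible.
\end{proof}

\begin{remark}
Liechti showed that the closures of $(\sigma_1\cdots\sigma_{b-1}\sigma_{b-1}\cdots\sigma_1)^2$ are prime links with genus defect zero~\cite{L2}, so Theorem~\ref{main} does not extend verbatim to links. However, we used that $K$ is a knot only to know that every generator occurs, and to exclude a strand that closes up after one turn within the positions $j,j+1,j+2$. Such a strand is an unknotted component, and different values of $j=9k-5$ give different components. For a non-split prime positive braid link with $u$ unknotted components, the same proof therefore gives $g-\gtop\ge\lfloor b/9\rfloor-u$.
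\end{remark}

\section{Forbidden minors for the genus defect}\label{minorsection}

We use two facts from~\cite[Section~2]{BFLL}. Deleting letters from a positive word passes to a minor of its canonical Seifert surface. Further, if $\Sigma'$ is a connected minor of a Seifert surface $\Sigma$ of minimal genus, then the genus defect of $\partial\Sigma$ is at least that of $\partial\Sigma'$.

\begin{proof}[Proof of Theorem~\ref{minors}]
Let $N=9(c+1)$. Let $\mathcal W$ be the set of positive words on at most $N$ strands in which every generator occurs and whose closure has genus defect greater than $c$. Higman's Lemma~\cite{Hig} says that a set of words in a finite alphabet has only finitely many minimal elements with respect to deleting letters. Our list consists of the canonical Seifert surfaces of the minimal elements of $\mathcal W$.

Let $K$ and $\beta$ be as before. If a surface of the list is a minor of $\Sigma(\beta)$, then $K$ has genus defect greater than $c$. Conversely, suppose that $K$ has genus defect greater than $c$. If $b\le N$, then $\beta\in\mathcal W$. If $b>N$, delete all letters $\sigma_i$ with $i\ge N$. The canonical Seifert surface of the resulting word on $N$ strands carries the subgroups $V_1,\dots,V_{c+1}$ from the proof of Theorem~\ref{main}, so this word lies in $\mathcal W$ by Proposition~\ref{freedman}. In both cases, deleting letters from $\beta$ leads to a minimal element of $\mathcal W$, whose surface is a minor of $\Sigma(\beta)$.
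\end{proof}

\end{document}
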